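\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\An}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}

\title{Zeros of polynomials orthogonal on two arcs of the unit circle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukashov and Peherstorfer described the zeros of polynomials $P_n$ orthogonal on two arcs of the unit circle with respect to weights of Bernstein--Szeg\H{o} type, with point masses allowed. Off the support, the zeros accumulate only on an analytic arc joining the two arcs. They do so densely if the harmonic measures of the arcs are irrational, and at finitely many points otherwise. We give a short proof of this theorem. On an annulus the orthogonality functional is a sum of residues, so an explicit formula for $P_n$ can be checked by the residue theorem. The formula has one movable zero, which runs through a geometric progression on a ray, and Hurwitz's theorem finishes the proof. The number of zeros near each arc is obtained as a winding number.
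\end{abstract}

\section{Introduction}

Fix $\varphi_1<\varphi_2<\varphi_3<\varphi_4<\varphi_1+2\pi$ and write
\[
E_1=[\varphi_1,\varphi_2],\quad E_2=[\varphi_3,\varphi_4],\quad E=E_1\cup E_2,\quad
\mathcal R(\varphi)=\prod_{k=1}^4\sin\frac{\varphi-\varphi_k}{2}.
\]
Let $\Gamma_1,\Gamma_2$ and $\Gamma=\Gamma_1\cup\Gamma_2$ be the corresponding subsets of the unit circle. Let $\mathcal R=\mathcal V\mathcal W$ be a factorization into real trigonometric polynomials, and let $\mathcal A$ be a real trigonometric polynomial without zeros on $E$. Half-integer degrees are allowed. We consider the polynomials $P_n$ orthogonal on $\Gamma$ with respect to the weight $|\mathcal W/\mathcal V|^{1/2}/|\mathcal A|$, possibly with point masses at zeros of $\mathcal A$.

The main theorem of Lukashov and Peherstorfer \cite[Theorem 3]{LP} determines all accumulation points of the zeros of $(P_n)$. They are the points of $\Gamma$, the mass points, and certain points of an analytic arc $S$ that crosses the unit disk from $\Gamma_1$ to $\Gamma_2$. Every point of $S$ occurs if the harmonic measure of $\Gamma_2$ at infinity is irrational, and only finitely many occur if it is rational. A companion result \cite[Theorem 2]{LP} counts the zeros near each arc. We reprove both, as Theorems \ref{th:acc} and \ref{th:count} below.

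The proof in \cite{LP} starts from the characterization of $P_n$ by a quadratic equation due to Peherstorfer and Steinbauer \cite{PS}. From it an auxiliary elliptic function $\Psi_n$ is constructed, and a formula for $P_n$ is obtained by extracting a square root. The zeros are then studied as solutions of $\Psi_n=-1$. They are counted by following the argument of $1+\Psi_n$ along the arcs, with separate cases according to the endpoints at which $\mathcal W$ vanishes. Asymptotics for more general weights are contained in the work of Tomchuk \cite{Tom} and Widom \cite{Wid}. Peherstorfer \cite{Peh} treated the zeros for several intervals, using a quadratic equation and Jacobi inversion. For periodic recurrence coefficients, where the harmonic measures are rational, see Simon \cite{Sim}; for the recurrence coefficients on several arcs see Lukashov \cite{Luk}.

The present proof needs no quadratic equation, no inversion problem, no general theorem on asymptotics or zero distribution, and no analysis of $P_n$ on the arcs. It has three steps.
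\begin{enumerate}
\item The functional, masses included, is a sum of residues (Lemma \ref{le:res}). The formula for $P_n$ is therefore verified by listing poles (Theorem \ref{th:rep}).
\item The formula has one movable zero. A count of sign changes across one gap places it on a fixed ray (Lemma \ref{le:sign}).
\item One of the two terms of the formula is exponentially smaller than the other (Corollary \ref{co:asy}), so the theorems of Hurwitz and Rouch\'e apply.
\end{enumerate}
Apart from basic function theory we use only the classical conformal map of Section 2, the density of irrational rotations, and the fact that the zeros of $P_n$ lie in the unit disk.

The formula in Theorem \ref{th:rep} is that of \cite[Corollary 1]{LP} in another coordinate. Writing an orthogonal polynomial as the sum of two branches of one function, and checking orthogonality by contour integration, is the method of Bernstein and Szeg\H{o} \cite[\S2.6]{Sze}. Akhiezer extended it to two intervals \cite{Akh} and to one circular arc \cite{Akh2} (see also Golinskii \cite{Gol}), and related constructions for several arcs appear in \cite{Tom,NS}. Our contribution is the short route from this method to the theorems of \cite{LP}.

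\section{Notations and an example}

\paragraph{The functional.}
Let $a$ and $w$ be the degrees of $\mathcal A$ and $\mathcal W$. As in \cite{LP}, assume that $a-w+1$ is a nonnegative integer. Define algebraic polynomials $A,W,R$ and a rational function $\rho$ by
\[
A(e^{i\varphi})=e^{ia\varphi}\mathcal A(\varphi),\quad
W(e^{i\varphi})=e^{iw\varphi}\mathcal W(\varphi),\quad
R(e^{i\varphi})=e^{2i\varphi}\mathcal R(\varphi),
\]
\[
\rho(z)=z^{a-w}\,W(z)/A(z),\qquad\text{so that}\quad \rho(e^{i\varphi})=\mathcal W(\varphi)/\mathcal A(\varphi).
\]
The zeros of $W$ are $2w$ of the four endpoints of $\Gamma$; let $w_2$ of them lie on $\Gamma_2$. Let $z_j$ be the distinct zeros of $A$ and $m_j$ their multiplicities, so that $\sum m_j=2a$. Choose signs $\lambda_j=\pm1$, with $\lambda_j=\lambda_k$ whenever $z_k=1/\bar z_j$. On $\Omega=\overline{\mathbb C}\setminus\Gamma$ take the branch of $\sqrt R$ with $e^{-i\varphi}\sqrt{R(e^{i\varphi})}<0$ for $\varphi_2<\varphi<\varphi_3$.

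The functional of \cite{PS,LP} acts on Laurent polynomials $h$ by
\begin{equation}\label{eq:L}
\cL(h)=\frac1{2\pi}\int_E h(e^{i\varphi})f(\varphi)\,d\varphi
+\sum_{\lambda_j=-1}\Res_{z=z_j}\frac{h\rho\,dz}{i\sqrt R},
\end{equation}
where $f=(-1)^\nu\mathcal W/(\mathcal A\sqrt{|\mathcal R|})$ on $E_\nu$, $\nu=1,2$. The orthogonality relations are
\begin{equation}\label{eq:orth}
\cL(z^{-k}P_n)=0,\qquad k=0,\dots,n-1.
\end{equation}
The functional is \emph{positive definite} if $\cL\bigl(p(z)\overline{p(1/\bar z)}\bigr)>0$ for every polynomial $p\ne0$. In that case \eqref{eq:orth} determines a polynomial $P_n$ of degree $n$ up to a constant factor, and its zeros lie in the open unit disk \cite[Theorem 11.4.1]{Sze}.

\begin{example}
Let $\mathcal W=\mathcal R$ and $\mathcal A(\varphi)=\sin\frac{\varphi-\xi_1}2\sin\frac{\varphi-\xi_2}2$, where $\varphi_2<\xi_1<\varphi_3$ and $\varphi_4<\xi_2<\varphi_1+2\pi$. Then $f=\sqrt{|\mathcal R|}/|\mathcal A|$, and the choice $\lambda_j=-1$ adds the mass $\sqrt{\mathcal R(\xi_j)}/|\mathcal A'(\xi_j)|$ at $e^{i\xi_j}$. All four choices of signs give positive definite functionals.
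\end{example}

\paragraph{The annulus.}
We use the classical uniformization of $\sqrt R$ (see \cite{Akh}) in multiplicative form. There are a number $0<r<1$ and a meromorphic function $z=\psi(t)$ on $\mathbb C\setminus\{0\}$ with the following properties.
\begin{itemize}
\item $\psi(r^2t)=\psi(1/t)=\psi(t)$, and every meromorphic function with these two invariances is a rational function of $\psi$.
\item $\psi$ maps $\An=\{r<|t|<1\}$ conformally onto $\Omega$, the circle $|t|=1$ onto $\Gamma_1$, and the circle $|t|=r$ onto $\Gamma_2$. It sends $1,-1,-r,r$ to $e^{i\varphi_1},\dots,e^{i\varphi_4}$.
\item $\psi(\bar t)=1/\overline{\psi(t)}$. The upper half of $\An$ goes onto the unit disk, and $[-1,-r]$ goes onto $\{e^{i\varphi}:\varphi_2\le\varphi\le\varphi_3\}$.
\item $dz/\sqrt R$ is a constant multiple of $dt/t$.
\end{itemize}
Functions of $z$ are regarded as functions of $t$. We call a meromorphic function \emph{elliptic} if it is invariant under $t\mapsto r^2t$, and we list its zeros and poles modulo this map. For an elliptic $G$ the residues of $G\,dt/t$ add up to zero, as one sees by integrating over the boundary of a ring $r^2s<|t|<s$.

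Define $c,t_j\in\An$ by $\psi(c)=\infty$ and $\psi(t_j)=z_j$. Then $\operatorname{Im}c<0$ and $\psi(\bar c)=0$. Let $e_1,\dots,e_{2w}\in\{\pm1,\pm r\}$ correspond to the zeros of $W$. The function $z$ has simple poles at $c^{\pm1}$ and simple zeros at $\bar c^{\pm1}$. The order of $\rho$ is
\begin{equation}\label{eq:rho}
a-w\ \text{ at } c^{\pm1},\bar c^{\pm1},\qquad -m_j\ \text{ at } t_j^{\pm1},\qquad 2\ \text{ at } e_i,
\end{equation}
and zero elsewhere. Since $\log|t|/\log r$ is harmonic, with boundary values $0$ on $|t|=1$ and $1$ on $|t|=r$, the harmonic measure of $\Gamma_2$ at infinity is
\[
\omega=\log|c|/\log r .
\]

Finally, we need the theta function
\[
\theta(t)=\prod_{k\ge0}(1-r^{2k}t)(1-r^{2k+2}/t).
\]
Its zeros are the points $r^{2k}$, $k\in\mathbb Z$, and they are simple. The product shows that
\begin{equation}\label{eq:theta}
\theta(r^2t)=\theta(1/t)=-\theta(t)/t .
\end{equation}

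\section{The basic results}

Let $\Lambda$ consist of $c$, $\bar c$ and the points $t_j^{\lambda_j}$. It contains exactly one point of each of the pairs $c^{\pm1}$, $\bar c^{\pm1}$, $t_j^{\pm1}$.

\begin{lemma}\label{le:res}
There is a constant $\kappa\neq0$ such that, for all Laurent polynomials $h$,
\[
\cL(h)=\kappa\sum_{p\in\Lambda}\Res_{t=p}\ h\rho\,\frac{dt}t .
\]
\end{lemma}

\begin{proof}
Put $\eta=h\rho\,dz/(i\sqrt R)$. Continuing $\sqrt R$ from the gap $(\varphi_2,\varphi_3)$ through the disk gives the boundary values $(-1)^\nu ie^{i\varphi}\sqrt{|\mathcal R|}$ on the inner side of $\Gamma_\nu$. The values on the outer side are opposite. Hence $hf\,d\varphi=i\eta$ on the inner side, and
\[
\frac1{2\pi}\int_E hf\,d\varphi=\frac i{4\pi}\oint_{\partial\Omega}\eta
=-\frac12\Bigl(\Res_0\eta+\Res_\infty\eta+\sum_j\Res_{z_j}\eta\Bigr).
\]
Adding the point terms in \eqref{eq:L} replaces $\Res_{z_j}\eta$ by $\lambda_j\Res_{z_j}\eta$ in the bracket. In the variable $t$, the form $\eta$ is a constant multiple of $h\rho\,dt/t$. It changes sign under $t\mapsto1/t$, so its residues at $t_j$ and $1/t_j$ are opposite.
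\end{proof}

Put
\[
b=c\,|c|^{2(w-a-1)}\prod_jt_j^{\lambda_jm_j}\prod_ie_i ,
\]
and define the integer $\ell_n$ and the point $b_n$ by
\begin{equation}\label{eq:bn}
b_n=r^{-2\ell_n}|c|^{2n}\,b=r^{2(n\omega-\ell_n)}b,\qquad r<|b_n|\le1/r .
\end{equation}
In particular, $n\omega-\ell_n$ is bounded.

\begin{lemma}\label{le:sign}
If $\cL$ is positive definite, then $b$, and hence every $b_n$, is a negative multiple of $c$.
\end{lemma}

\begin{proof}
Apply positive definiteness to $Ap$, where $p$ is a polynomial. The point terms vanish, so $\int_E|p|^2|A|^2f\,d\varphi\ge0$. Taking Fej\'er kernels for $|p|^2$ gives $f\ge0$. Thus the real function $\rho(e^{i\varphi})$ is negative inside $E_1$ and positive inside $E_2$. The total multiplicity of its zeros and poles on $[\varphi_2,\varphi_3]$ is therefore odd. These zeros and poles correspond to the negative numbers among the $e_i$ and $t_j$. The nonreal $t_j$ come in conjugate pairs with equal exponents $\lambda_jm_j$. Hence $\prod t_j^{\lambda_jm_j}\prod e_i<0$.
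\end{proof}

Now define
\[
\Phi(t)=\frac{\theta(\bar ct)}{\theta(t/c)},\qquad
D(t)=\theta(ct)^{w-a}\,\theta(\bar ct)^{w-a-1}\,
\frac{\prod_j\theta(t_j^{\lambda_j}t)^{m_j}}{\prod_i\theta(t/e_i)},
\]
\[
F_n(t)=t^{\ell_n}\,\Phi(t)^n\,\theta(t/b_n)\,D(t).
\]

\begin{theorem}\label{th:rep}
Let $n\ge a-w+2$. Then
\begin{equation}\label{eq:rep}
P_n(\psi(t))=F_n(t)+F_n(1/t)
\end{equation}
defines a polynomial $P_n$ of degree at most $n$ that satisfies \eqref{eq:orth}. If $\cL$ is positive definite, its degree is exactly $n$.
\end{theorem}

\begin{proof}
The exponents of the theta factors in $F_n$ add up to zero. So, by \eqref{eq:theta}, the substitution $t\mapsto r^2t$ multiplies $F_n$ by $r^{2\ell_n}b_n/(|c|^{2n}b)=1$. Thus $F_n$ is elliptic. Apart from the zero $b_n$, its zeros and poles have the following orders:
\begin{equation}\label{eq:div}
\begin{array}{c|ccccc}
\text{point}& c&1/c&1/\bar c&t_j^{-\lambda_j}&e_i\\ \hline
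\text{order}&-n&w-a&n+w-a-1&m_j&-1
\end{array}
\end{equation}
The right side of \eqref{eq:rep} is invariant under $t\mapsto1/t$, so it is a rational function of $z$. Such a function has even order at the branch points $e_i$, so the simple poles there cancel. Only poles over $z=\infty$ remain, and they have order at most $n$. Hence $P_n$ is a polynomial of degree at most $n$. In the positive definite case $\theta(c/b_n)\ne0$ by Lemma \ref{le:sign}. Then at $c$ the function $F_n(t)$ has a pole of order $n$, while $F_n(1/t)$ has a pole of order at most $a-w<n$. So the degree is $n$.

Let $0\le k\le n-1$ and $G=z^{-k}\rho F_n$. By \eqref{eq:rho} and \eqref{eq:div}, the orders of $G$ at $1/c$, $1/\bar c$, $t_j^{-\lambda_j}$, $e_i$ are at least $k$, $n-1-k$, $0$, $1$, respectively. So all poles of $G(t)$ lie in $\Lambda$, and $G(1/t)$ has no pole in $\Lambda$. Since $z^{-k}P_n\rho=G(t)+G(1/t)$, Lemma \ref{le:res} shows that $\cL(z^{-k}P_n)$ is $\kappa$ times the sum of all residues of $G\,dt/t$. This sum is zero.
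\end{proof}

From now on $P_n$ is normalized by \eqref{eq:rep}. To compare the two terms in that formula, put $M(t)=|t|^\omega|\Phi(t)|/|c|$. The next lemma says that $\log M$ is the Green function of $\An$ with pole at $c$.

\begin{lemma}\label{le:green}
We have $M(1/t)=1/M(\bar t)$. Moreover, $M=1$ on $\partial\An$ and $M>1$ in $\An$.
\end{lemma}

\begin{proof}
From \eqref{eq:theta} and $|\theta(\bar t)|=|\theta(t)|$ we get $|\Phi(1/\bar t)|=|c|^2/|\Phi(t)|$ and $\Phi(r^2t)=\Phi(t)/|c|^2$. Since $r^\omega=|c|$, this means that $M(1/\bar t)=1/M(t)$ and $M(r^2t)=M(t)$. On $\partial\An$ the point $1/\bar t$ equals $t$ or $t/r^2$, so $M=1$ there. In the closed annulus $\Phi$ has no zeros, and its only pole is $c$. The minimum principle gives $M>1$ in $\An$.
\end{proof}

\begin{corollary}\label{co:asy}
The function $U_n(t)=P_n(\psi(t))/(t^{\ell_n}\Phi(t)^n)$ is holomorphic in $\An$. For each compact subset of $\An$ there is $q<1$ such that, uniformly on that set,
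\begin{equation}\label{eq:asy}
U_n(t)=\theta(t/b_n)\,D(t)+O(q^n).
\end{equation}
\end{corollary}

\begin{proof}
Both $U_n$ and $D$ are holomorphic in $\An$. By the maximum principle it suffices to prove \eqref{eq:asy} on circles $|t|=s$ with $r<s<1$, $s\ne|c|$. On such a circle $D(1/t)$ is bounded. By \eqref{eq:rep} and Lemma \ref{le:green}, the error has modulus
\[
\frac{|F_n(1/t)|}{|t^{\ell_n}\Phi(t)^n|}
=\frac{|t|^{2(n\omega-\ell_n)}\,\bigl|\theta\bigl(1/(b_nt)\bigr)D(1/t)\bigr|}{\bigl(M(t)M(\bar t)\bigr)^n}.
\]
The numerator is bounded by \eqref{eq:bn}, and $M>1$ on the circle.
\end{proof}

This is all that Section 4 requires. For completeness we show that \eqref{eq:rep} also gives every orthogonal polynomial when $\cL$ is indefinite, a case included in \cite[Theorem 1]{LP}.

\begin{proposition}\label{pr:uni}
Let $n\ge a-w+2$. Whether or not $\cL$ is positive definite, every polynomial $P$ of degree at most $n$ that satisfies \eqref{eq:orth} is a constant multiple of the polynomial \eqref{eq:rep}.
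\end{proposition}

\begin{proof}
Principal parts whose residues add up to zero belong to an elliptic function \cite{Akh}. Since $\cL(P)=0$, Lemma \ref{le:res} therefore gives an elliptic $G$ with the same principal parts as $P\rho$ on $\Lambda$ and no other poles. Then $G(t)+G(1/t)-P\rho$ has no poles. After adding a constant to $G$ we have $G(t)+G(1/t)=P\rho$, and in particular $G(e_i)=0$.

Let $1\le k\le n-1$. The only possible pole of $z^{-k}G(t)$ outside $\Lambda$ is $1/\bar c$, and the only possible pole of $z^{-k}G(1/t)$ in $\Lambda$ is $\bar c$. Hence
\[
0=\cL(z^{-k}P)=-2\kappa\Res_{t=1/\bar c}z^{-k}G\,\frac{dt}t .
\]
So $G$ vanishes to order at least $n-1$ at $1/\bar c$. By \eqref{eq:rho}, the function $F=G/\rho$ has at least the orders \eqref{eq:div} at $1/c$, $1/\bar c$, $t_j^{-\lambda_j}$ and $e_i$. The identity $F(t)=P-F(1/t)$ shows that $F$ has order at least $-n$ at $c$ and is regular on the rest of $\Lambda$. It is also regular at all other points. Thus the elliptic function $F/F_n$ has at most one simple pole, at $b_n$, and so it is constant.
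\end{proof}

\begin{remark}
The quadratic equation from which \cite{LP} starts is a consequence of \eqref{eq:rep}. Indeed, $F_n(t)-F_n(1/t)=Q\sqrt R/W$ for a polynomial $Q$. With $V=R/W$, table \eqref{eq:div} gives
\[
WP_n^2-VQ^2=4WF_n(t)F_n(1/t)=z^{n+w-a-1}Ag,\qquad\deg g\le1 .
\]
The function $\Psi_n$ of \cite{LP} is the quotient $F_n(t)/F_n(1/t)$.
\end{remark}

\section{Behaviour of zeros}

In this section $\cL$ is positive definite. Then $U_n(c)\neq0$, and the zeros of $U_n$ correspond under $\psi$ to the zeros of $P_n$ off $\Gamma$. The zeros of the main term in \eqref{eq:asy} can be read off from its definition:
\begin{quote}
$(*)$ If $r\le|\beta|\le1/r$, the zeros of $\theta(t/\beta)D(t)$ in $\An$ are the points $t_j$ with $\lambda_j=-1$, each counted $m_j$ times, together with $\beta$ if $\beta\in\An$.
\end{quote}

Fix radii $r<s_2<s_1<1$ such that $c$ and all $t_j$ lie in $s_2<|t|<s_1$. Let $k_n^{(1)}$ and $k_n^{(2)}$ be the numbers of zeros of $P_n$ in the neighbourhoods
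\[
S_1=\psi(\{s_1<|t|\le1\}),\qquad S_2=\psi(\{r\le|t|<s_2\})
\]
of $\Gamma_1$ and $\Gamma_2$. Put $m_-=\sum_{\lambda_j=-1}m_j$. We write $\chi(\cdot)$ for $1$ or $0$ according as the condition in brackets holds or fails.

\begin{theorem}\label{th:count}
There are $q<1$ and points $b_n^*=b_n+O(q^n)$ such that, for all large $n$,
\begin{align*}
k_n^{(1)}&=n-\ell_n+w_2-m_--\chi(|b_n^*|\le s_1),\\
k_n^{(2)}&=\ell_n-w_2+\chi(|b_n^*|<s_2).
\end{align*}
In particular, $b_n^*$ may be replaced by $b_n$ for all large $n$ such that $|b_n|$ differs from $s_1$ and $s_2$ by at least $n^{-2}$. For almost all $s_1,s_2$ this excludes only finitely many $n$.
\end{theorem}

\begin{proof}
Choose $\delta>0$ so that the two rings $\bigl||t|-s_\nu\bigr|\le2\delta$ are disjoint, lie in $\An$, and contain neither $c$ nor any $t_j$.

Suppose first that $|b_n|$ differs from $s_1$ and $s_2$ by at least $\delta$, and put $b_n^*=b_n$. By \eqref{eq:asy}, for large $n$ the functions $U_n$ and $\theta(t/b_n)D(t)$ have the same winding numbers on the circles $|t|=s_1$ and $|t|=s_2$. The image of the second circle is the positively oriented boundary of $S_2$. Hence $k_n^{(2)}$ is the winding number of $P_n\circ\psi$, and so of $F_n$, on $|t|=s_2$.

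The product for $\theta$ shows that $\theta(xt)$ has winding number $0$ on this circle if $r^2<|x|s_2<1$, and winding number $1$ if $1<|x|s_2<r^{-2}$. Thus the only factors of $F_n$ that contribute are $t^{\ell_n}$, the $w_2$ factors $1/\theta(t/e_i)$ with $|e_i|=r$, and $\theta(t/b_n)$ if $|b_n|<s_2$. This gives $k_n^{(2)}$. By $(*)$, the function $U_n$ has $m_-+\chi(s_2<|b_n|<s_1)$ zeros between the two circles. Since $P_n$ has $n$ zeros in all, the formula for $k_n^{(1)}$ follows.

Now suppose that $\bigl||b_n|-s_\nu\bigr|<\delta$ for one $\nu$. Apply the first case with $s_\nu$ replaced by $s_\nu-2\delta$ and by $s_\nu+2\delta$. The two counts show that $U_n$ has exactly one zero $b_n^*$ between these radii, and that both formulas hold with this $b_n^*$. On that ring $|\theta(t/b_n)D(t)|\ge\mathrm{const}\,|t-b_n|$, so \eqref{eq:asy} gives $b_n^*=b_n+O(q^n)$.

The last assertion is the Borel--Cantelli lemma.
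\end{proof}

Let $Z$ be the set of points each of whose neighbourhoods contains zeros of $P_n$ for infinitely many $n$. Put
\[
\Xi=\{z_j:\lambda_j=-1\},\qquad \sigma=-c/|c|,\qquad S=\{\psi(\sigma r^x):0<x<1\}.
\]
Thus $S$ is the image of the radial segment of $\An$ opposite to $c$. Since $\operatorname{Im}\sigma>0$, it is an analytic arc in the open unit disk joining an inner point of $\Gamma_1$ to an inner point of $\Gamma_2$.

\begin{theorem}\label{th:acc}
Let $\cL$ be positive definite.
\begin{itemize}
\item[a)] $\Gamma\cup\Xi\subseteq Z\subseteq\Gamma\cup\Xi\cup S$.
\item[b)] If $\omega$ is irrational, then $Z=\Gamma\cup\Xi\cup S$.
\item[c)] If $\omega$ is rational, then $Z\cap S$ is finite. It consists of the points $\psi(\sigma r^x)$ with $0<x<1$ and
\[
x\equiv(2n+2w-2a-1)\,\omega+\sum_j\lambda_jm_j\frac{\log|t_j|}{\log r}+w_2\pmod 2
\]
for some $n\in\mathbb N$.
\end{itemize}
\end{theorem}

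\begin{proof}
Let $B$ be the set of subsequential limits of the bounded sequence $(b_n)$. If $b_n\to\beta$ along a subsequence, then by \eqref{eq:asy} we have $U_n\to\theta(t/\beta)D(t)$ along that subsequence, locally uniformly in $\An$. Hurwitz's theorem and $(*)$ give
\[
Z\setminus\Gamma=\Xi\cup\psi(B\cap\An).
\]
The set $\Xi$ is invariant under $z\mapsto1/\bar z$ and, being part of $Z$, lies in the closed unit disk. So it lies on the unit circle and does not meet $S$.

By Lemma \ref{le:sign} and \eqref{eq:bn},
\[
b_n=\sigma r^{x_n},\qquad -1\le x_n<1,\qquad x_n\equiv2n\omega+\frac{\log|b|}{\log r}\pmod2 .
\]
Hence $\psi(B\cap\An)\subseteq S$. If $\omega$ is irrational, then $(x_n)$ is dense in $[-1,1]$ and $\psi(B\cap\An)=S$. If $\omega$ is rational, then $(x_n)$ is periodic and $B$ is the finite set of values of $b_n$. Inserting the definition of $b$ gives the congruence in c).

It remains to show that $\Gamma\subseteq Z$. Suppose that a disk $\Delta$ centred on $\Gamma$ contains no zero of $P_n$ for all large $n$, and choose holomorphic roots $P_n^{1/n}$ on $\Delta$. We have
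\[
|P_n(\psi(t))|=|U_n(t)|\,|t|^{\ell_n-n\omega}\,\bigl(|c|M(t)\bigr)^n .
\]
So $|P_n|^{1/n}$ is uniformly bounded on a large circle, and hence on $\Delta$. Pass to a subsequence along which $b_n$ converges and, by Montel's theorem, $P_n^{1/n}$ converges to a holomorphic function $p$ on $\Delta$. Then $|p|=|c|\,M\circ\psi^{-1}$ on $\Delta\setminus\Gamma$, at first off the finitely many zeros in $(*)$ and then everywhere by continuity. By Lemma \ref{le:green}, $|p|=|c|$ on $\Delta\cap\Gamma$ and $|p|>|c|$ on the rest of $\Delta$. This contradicts the minimum modulus principle.
\end{proof}

\begin{remark}
The variable $u$ and the quarter periods $K,K'$ of \cite{LP} are related to our notation by $t=e^{\pi u/K'}$ and $r=e^{-\pi K/K'}$. The points $c$, $t_j$, $b_n$ correspond to $\zeta$, $v_j$, $-\delta^{(n)}b^{(n)}$, and the integer $l_n$ of \cite{LP} is $2\ell_n-w_2$. The segment defining $S$ becomes $\operatorname{Im}u=\operatorname{Im}\zeta+K'$, so $S$ is the same arc.

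Our statements correct two formulas in the arXiv version of \cite{LP}. In its Theorem 3c) the real part should read $(2n+2w-2a-1)\operatorname{Re}\zeta+\sum\lambda_jm_j\operatorname{Re}v_j-w_2K$, taken modulo $2K$. In its Theorem 2 the terms containing $\beta_n$ and $\gamma_n$ should have the opposite sign. As printed, they give $k_n^{(1)}+k_n^{(2)}=n-m_--2$ when the movable zero lies in $S_1\cup S_2$, instead of $n-m_-$. Also, the proof there assumes that no $b^{(n)}$ lies on the boundary of the chosen neighbourhoods. The points $b_n^*$ make such an assumption unnecessary.
\end{remark}

\begin{remark}
As a check, take the Example with $\Gamma_2=-\Gamma_1$, $z_2=-z_1$ and $\lambda_1=\lambda_2=1$. The symmetry $z\mapsto-z$ becomes $t\mapsto-r/t$. Hence $c=-i\sqrt r$, $t_1t_2=-r$, $\omega=\frac12$ and $b=r^3\bar c$. For odd $n$ we get $b_n=\bar c$, and for even $n$ we get $b_n=\bar c/r\notin\An$. So $Z=\Gamma\cup\{0\}$ and $k_n^{(1)}=k_n^{(2)}=\lfloor n/2\rfloor$ for large $n$. This agrees with the symmetry $P_n(-z)=(-1)^nP_n(z)$.
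\end{remark}

\begin{thebibliography}{99}

\bibitem{Akh} N.~I. Akhiezer, \emph{Elements of the Theory of Elliptic Functions}, Transl. Math. Monographs 79, Amer. Math. Soc., Providence, 1990.

\bibitem{Akh2} N.~I. Akhiezer, On polynomials orthogonal on a circular arc, \emph{Soviet Math. Dokl.} 1 (1960), 31--34.

\bibitem{Gol} L. Golinskii, Akhiezer's orthogonal polynomials and Bernstein--Szeg\H{o} method for a circular arc, \emph{J. Approx. Theory} 95 (1998), 229--263.

\bibitem{Luk} A.~L. Lukashov, Circular parameters of polynomials orthogonal on several arcs of the unit circle, \emph{Sb. Math.} 195 (2004), 1639--1663.

\bibitem{LP} A.~L. Lukashov and F. Peherstorfer, Zeros of polynomials orthogonal on two arcs of the unit circle, \emph{J. Approx. Theory} 132 (2005), 42--71. Statement numbers refer to arXiv:math/0311088.

\bibitem{NS} J. Nuttall and S.~R. Singh, Orthogonal polynomials and Pad\'e approximants associated with a system of arcs, \emph{J. Approx. Theory} 21 (1977), 1--42.

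\bibitem{Peh} F. Peherstorfer, Zeros of polynomials orthogonal on several intervals, \emph{Int. Math. Res. Not.} (2003), 361--385; arXiv:math-ph/0203058.

\bibitem{PS} F. Peherstorfer and R. Steinbauer, Orthogonal polynomials on arcs of the unit circle, I, \emph{J. Approx. Theory} 85 (1996), 140--184.

\bibitem{Sim} B. Simon, Fine structure of the zeros of orthogonal polynomials, III. Periodic recursion coefficients, \emph{Comm. Pure Appl. Math.} 59 (2006), 1042--1062; arXiv:math/0412336.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

\bibitem{Tom} Yu.~Ya. Tomchuk, Orthogonal polynomials on a given system of arcs of the unit circle, \emph{Dokl. Akad. Nauk SSSR} 151 (1963), 55--58.

\bibitem{Wid} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, \emph{Adv. Math.} 3 (1969), 127--232.

\end{thebibliography}
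\end{document}
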